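\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\coker}{coker}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[Classification of induced and coinduced modules]{A Classification of Induced and Coinduced Modules over Cluster-Tilted Algebras}
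\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an indecomposable module $M$ over a cluster-tilted algebra is induced from some tilted algebra if and only if $M$ is a quotient, or $\tau M$ is a submodule, of a transjective module. From this we determine all cluster-tilted algebras whose indecomposable modules are induced or coinduced, and we describe the exceptions over the remaining ones. We also consider an arbitrary algebra $C$ of global dimension at most two with relation extension $B=C\ltimes E$, and characterize when $DE$ and $DE\otimes_CB$ are partial tilting modules. For a class of algebras containing the quasi-tilted ones, we prove that every rigid $C$-module gives rise to such a pair of partial tilting modules, and we study their Bongartz completions. These results extend theorems of Schiffler and Serhiyenko.
\end{abstract}

\maketitle

\section{Introduction}
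Cluster-tilted algebras go back to Buan, Marsh and Reiten \cite{BMR} and, in type $\mathbb{A}$, to Caldero, Chapoton and Schiffler \cite{CCS}. They arose in the categorification of cluster algebras, but they can also be described within classical tilting theory. By a theorem of Assem, Br\"ustle and Schiffler \cite{ABS}, they are exactly the trivial extensions
\[B=C\ltimes E,\qquad E=\Ext^2_C(DC,C),\]
of tilted algebras $C$. The same algebra $B$ usually comes from several tilted algebras, and these can be read off from the local slices in $\modu B$, see \cite{ABS2}.

As $C$ is a subalgebra of $B$, there are an induction functor $-\otimes_CB$ and a coinduction functor $\Hom_C(B,-)$. Schiffler and Serhiyenko \cite{SS} used them to compare the two module categories, and proved three main theorems. The first says that $DE$ and $DE\otimes_CB$ are partial tilting and $\tau$-rigid. The second relates induction to the cluster category. The third gives conditions under which a $B$-module is induced or coinduced from some tilted algebra. Later work has dealt with injective presentations \cite{SS2}, tubes \cite{AScSe}, transjective modules \cite{AScSe2}, and $\tau$-rigid modules and their completions \cite{Z,Z2}. In this paper we strengthen each of the three theorems to a characterization.

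\smallskip

We begin with the bimodule $E$, and drop the assumption that $C$ is tilted.

\begin{thm}\label{thm A}
Let $C$ be an algebra of global dimension at most two and let $B=C\ltimes E$.
\begin{itemize}
\item[{\rm (a)}] $DE$ is a partial tilting $C$-module if and only if $E\otimes_CE=0$. The $B$-module $DE\otimes_CB$ is partial tilting if and only if, in addition, $\Ext^1_C(DE,DE\otimes_CE)=0$.
\item[{\rm (b)}] Suppose that
\begin{equation}\tag{$*$}\label{star}
E\otimes_CE=0\qquad\text{and}\qquad\Ext^1_C(DE,E)=0,
\end{equation}
as is the case for every quasi-tilted algebra. Let $M$ be any rigid $C$-module and $X=\tau\Omega M$. Then $X$ and $X\otimes_CB$ are partial tilting, hence $\tau$-rigid, and induction maps the Bongartz completion of $X$ to that of $X\otimes_CB$.
\end{itemize}
\end{thm}

The dual statements hold as well. For $C$ tilted and $M=DC$, we have $X=DE$ and recover \cite[Theorem 1.1]{SS}. Example \ref{ex linear} shows that this theorem does not extend to all algebras of global dimension two. The authors of \cite{SS} ask about the completions of their modules and the corresponding endomorphism algebras. Theorem \ref{completion} answers this for the Bongartz completion; we do not treat the other completions.

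\smallskip

Our second result describes the images of induction and coinduction from a fixed tilted algebra. Let $T$ be a tilting module over a hereditary algebra $A$, with torsion pair $(\cT(T),\cF(T))$, and let $\cC_A$ be the cluster category.

\begin{thm}\label{thm B}
Let $C=\End_AT$, let $X$ be an indecomposable object of $\cC_A$ that is not a summand of $\tau T$, and let $M=\Hom_{\cC_A}(T,X)$. Then
\begin{itemize}
\item[{\rm (a)}] $M$ is induced from $C$ if and only if $X$ lies in $\cT(T)\cup\cF(T)\cup\add A[1]$;
\item[{\rm (b)}] $M$ is coinduced from $C$ if and only if $\tau^{-1}X$ lies in $\cT(T)\cup\cF(T)\cup\add A[1]$.
\end{itemize}
\end{thm}

The cases $X\in\cT(T)$ in (a) and $\tau^{-1}X\in\cF(T)$ in (b) are \cite[Theorem 1.2]{SS}.

\smallskip

We then let the tilted algebra vary. The resulting criterion is our main theorem. It holds in every representation type and refers to nothing outside $\modu B$.

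\begin{thm}\label{thm C}
Let $B$ be a cluster-tilted algebra and $M$ an indecomposable $B$-module.
\begin{itemize}
\item[{\rm (a)}] $M$ is induced from some tilted algebra if and only if $M$ is a quotient of a transjective module or $\tau M$ is a submodule of a transjective module.
\item[{\rm (b)}] $M$ is coinduced from some tilted algebra if and only if $M$ is a submodule of a transjective module or $\tau^{-1}M$ is a quotient of a transjective module.
\end{itemize}
\end{thm}

Call a vertex of the quiver of $B$ \emph{transjective} if its projective module is transjective, and call $B$ \emph{cluster-concealed} if all vertices are. This includes the representation-finite algebras.

\begin{thm}\label{thm D}
Let $B$ be a cluster-tilted algebra.
\begin{itemize}
\item[{\rm (a)}] Every indecomposable $B$-module is induced from some tilted algebra if and only if $B$ is cluster-concealed. The same is true for coinduction.
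\item[{\rm (b)}] Every indecomposable $B$-module is induced or coinduced from some tilted algebra if and only if $B$ is cluster-concealed, or $B$ is tame and no arrow of its quiver joins two non-transjective vertices.
\end{itemize}
In each case, if there is one exception then there are infinitely many.
\end{thm}

In \cite[Theorem 1.3]{SS}, the indecomposable modules are shown to be induced or coinduced when they are transjective, when $B$ is cluster-concealed, and when $B$ is tame without morphisms between distinct non-transjective indecomposable projectives. The last hypothesis is strictly stronger than ours, see Example \ref{ex tube}. In the negative direction, \cite{SS} gives one tame example and raises the problem of understanding the exceptions. We locate and count them in tubes in Theorem \ref{tame}. For wild algebras that are not cluster-concealed, Theorem \ref{wild} shows that every non-transjective component contains infinitely many exceptions, although every $\tau$-orbit contains only finitely many.

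\smallskip

Sections \ref{sect 2} and \ref{sect 3} collect the background that we need. Theorem \ref{thm A} is proved in section \ref{sect 4} and Theorem \ref{thm B} in section \ref{sect 5}. Section \ref{sect 6} contains the proofs of Theorems \ref{thm C} and \ref{thm D}.

\section{Notation and Preliminaries}\label{sect 2}
We work with basic connected finite dimensional algebras over an algebraically closed field $k$, and with finitely generated right modules. We write $D$ for the $k$-dual, $\tau$ for the Auslander-Reiten translation and $\Omega$ for the syzygy. Unexplained notions can be found in \cite{ASS}.

\subsection{Tilting modules and tilted algebras}
A $\Lambda$-module $X$ is \emph{rigid} if $\Ext^1_\Lambda(X,X)=0$, and \emph{partial tilting} if moreover $\pd X\le1$. When $\pd X\le 1$, the functor $\Ext^1_\Lambda(X,-)$ is right exact and isomorphic to $D\Hom_\Lambda(-,\tau X)$. In particular, a partial tilting module is \emph{$\tau$-rigid}, that is, $\Hom_\Lambda(X,\tau X)=0$.

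For $X$ partial tilting, there is an exact sequence
\begin{equation}\label{bongartz}
0\to\Lambda\to X'\to X^s\to0\qquad\text{with}\quad\Ext^1_\Lambda(X,X')=0.
\end{equation}
The module $X\oplus X'$ is tilting, and the basic module $U$ with the same indecomposable summands is the \emph{Bongartz completion} of $X$. It does not depend on the sequence, and $\Ext^1_\Lambda(U,L)=0$ if and only if $\Ext^1_\Lambda(X,L)=0$.

Let $A$ be hereditary and $T$ a basic tilting $A$-module, so that $C=\End_AT$ is \emph{tilted}. The classes $\cT(T)$ and $\cF(T)$ consist of the modules $L$ with $\Ext^1_A(T,L)=0$ and with $\Hom_A(T,L)=0$, respectively. The first contains all injective modules. We use the following standard fact and its dual, see \cite[Chapter VI]{ASS}.

\begin{lem}\label{resolutions}
\begin{itemize}
\item[{\rm (a)}] If $\Ext^1_A(T,L)=0$, there is an exact sequence $0\to T^1\to T^0\to L\to0$ with $T^0,T^1\in\add T$.
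\item[{\rm (b)}] If $\Ext^1_A(K,T)=0$, there is an exact sequence $0\to K\to T^1\to T^0\to0$ with $T^0,T^1\in\add T$.
\end{itemize}
\end{lem}

More generally, the endomorphism algebra $C$ of a tilting object in a hereditary abelian category is \emph{quasi-tilted} \cite{HRS}. It has global dimension at most two, and $\modu C$ has a split torsion pair $(\cX,\cY)$ such that $\id\le1$ on $\cX$ and $\pd\le1$ on $\cY$. In the tilted case, $\Hom_A(T,-)$ is an exact equivalence $\cT(T)\to\cY$.

\subsection{Cluster categories and relation extensions}
Let $\cD=\cD^b(\modu A)$ and $F=\tau^{-1}[1]$. The \emph{cluster category} $\cC=\cC_A=\cD/F$ is triangulated \cite{K}, and its morphism spaces are $\bigoplus_i\Hom_\cD(X,F^iY)$. In $\cC$ we have $\tau\cong[1]$, and $\tau^2$ is a Serre functor. The indecomposable $A$-modules and the indecomposable summands of $A[1]$ represent the indecomposable objects of $\cC$ without repetition. The cluster-tilting objects having no summand in $\add A[1]$ are the tilting $A$-modules. For all this, see \cite{BMRRT}.

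For a cluster-tilting object $T$, the algebra $B=\End_\cC T$ is \emph{cluster-tilted}. It is representation-finite, tame or wild according as $A$ is. We put
\[\Phi=\Hom_\cC(T,-)\colon\cC\longrightarrow\modu B.\]

\begin{thm}\cite{BMR}\label{BMR}
The functor $\Phi$ induces an equivalence $\cC/\add\tau T\to\modu B$. The Auslander-Reiten quiver of $B$ is that of $\cC$ with the summands of $\tau T$ deleted, and $\tau_B^{\pm1}\Phi X\cong\Phi\tau^{\pm1}X$ for every indecomposable $X\notin\add\tau T$.
\end{thm}

If $C$ has global dimension at most two and $E=\Ext^2_C(DC,C)$, then $C\ltimes E$ is the \emph{relation extension} of $C$.

\begin{thm}\cite{ABS}\label{ABS}
Let $T$ be a tilting $A$-module and $C=\End_AT$. There is an isomorphism $C\ltimes E\cong\End_{\cC}T$ that restricts to the identity on $C$, and every cluster-tilted algebra arises in this way. The number of arrows $x\to y$ in the quiver of $C\ltimes E$ is
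\[\dim\Ext^1_C(S(x),S(y))+\dim\Ext^2_C(S(y),S(x)),\]
where $S(x)$ is the simple $C$-module at $x$.
\end{thm}

\subsection{Transjective modules and sections}\label{sect transjective}
An object of $\cD$ or $\cC$ is \emph{transjective} if it is a direct sum of shifts of preprojective or preinjective $A$-modules. A $B$-module, not necessarily indecomposable, is \emph{transjective} if it is the image of such an object under $\Phi$.

This notion depends only on the algebra $B$. Indeed, if $B$ is representation-finite then all modules are transjective. Otherwise the Auslander-Reiten quiver of $\cC$ consists of a transjective component, with finitely many $\tau$-orbits, and of the regular components of $\modu A$, which are tubes or of type $\ZZ\mathbb{A}_\infty$. Deleting finitely many vertices from a regular component leaves a single infinite connected piece, and it has infinitely many $\tau$-orbits. No finite pieces occur, by Auslander's theorem on finite components. Hence an indecomposable $B$-module is transjective if and only if its component has finitely many $\tau$-orbits.

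Let $X$ and $Y$ be indecomposable transjective objects of $\cD$. We write $Y\in\Sigma(X\to)$, or equivalently $X\in\Sigma(\to Y)$, if the Auslander-Reiten quiver contains a path, possibly trivial, from $X$ to $Y$ but none from $X$ to $\tau Y$. The sets $\Sigma(X\to)$ and $\Sigma(\to Y)$ are sections of their components, with unique source $X$ and unique sink $Y$, respectively. For every section $\Sigma$ there are a hereditary algebra $A'$ and a triangle equivalence $\cD\to\cD^b(\modu A')$ mapping $\Sigma$ onto the indecomposable injective $A'$-modules, see \cite{H,ABS2}. It induces an equivalence $\cC_A\to\cC_{A'}$. A path between injective $A'$-modules has nonzero composition, so $\Hom_\cD(X,Y)\ne0$ whenever $X\in\Sigma(\to Y)$.

\subsection{Regular modules}
Let $A$ be representation-infinite. Fix a regular component and a quasi-simple module $S$ in it, and put $S_i=\tau^{-i}S$. For $a\le b$, let $[a,b]$ be the module in this component with quasi-socle $S_a$ and quasi-length $b-a+1$. It is filtered by $S_a,\dots,S_b$, with $S_a$ a submodule and $S_b$ a quotient, and $\tau[a,b]=[a-1,b-1]$. See \cite{R1,R2}.

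If $A$ is tame, the regular components are pairwise orthogonal tubes. In a tube of rank $r$ we have $[a,b]=[a+r,b+r]$, a rigid indecomposable has quasi-length at most $r-1$, and
\begin{equation}\label{tubehom}
\Hom_A([c,d],[a,b])\ne0\iff c+jr\le a\le d+jr\le b\ \text{ for some }j\in\ZZ.
\end{equation}
In the wild case we rely on the following results of Baer and Kerner.

\begin{thm}\cite{Ba,Ke}\label{BK}
Let $X,Y$ be nonzero regular modules over a wild hereditary algebra $A$. For all sufficiently large $m$, we have $\Hom_A(X,\tau^mY)\ne0$ and $\Hom_A(\tau^mX,Y)=0$.
\end{thm}

\section{Induction and Coinduction Functors}\label{sect 3}
In this section and the next, $C$ has global dimension at most two, $B=C\ltimes E$, and $\otimes$ stands for $\otimes_C$. A $B$-module is \emph{induced from $C$} if it is isomorphic to $N\otimes B$ for a $C$-module $N$, and \emph{coinduced from $C$} if it is isomorphic to $\Hom_C(B,N)\cong D(B\otimes DN)$. Projective modules are induced and injective modules are coinduced.

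We need two results of Assem and Marmaridis. In the second, we have used the Auslander-Reiten formula to express the conditions in terms of $\Ext^1$.

\begin{thm}\cite{AM}\label{AM}
Let $N$ be a $C$-module.
\begin{itemize}
\item[{\rm (a)}] $\tau_B(N\otimes B)\cong\Hom_C(B,\tau_CN)$ and $\tau_B^{-1}\Hom_C(B,N)\cong(\tau_C^{-1}N)\otimes B$.
\item[{\rm (b)}] $N\otimes B$ is partial tilting if and only if $N$ is partial tilting, $\Ext^1_C(N,DE)=0$ and $\Ext^1_C(N,N\otimes E)=0$.
\end{itemize}
\end{thm}

\begin{prop}\cite[Propositions 4.1 and 4.2]{SS}\label{basic}
Let $N$ be a $C$-module. Then
\[\tau\Omega N\cong\Hom_C(E,N)\qquad\text{and}\qquad\tau^{-1}\Omega^{-1}N\cong N\otimes E\cong\Ext^2_C(DC,N).\]
Moreover, $\pd N\le1$ if and only if $\Hom_C(E,N)=0$, and $\id N\le1$ if and only if $\Hom_C(N,DE)=0$.
\end{prop}

Questions about coinduction reduce to questions about induction as follows.

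\begin{lem}\label{coinduced}
An indecomposable $B$-module $M$ is coinduced from $C$ if and only if $\tau_B^{-1}M$ is induced from $C$.
\end{lem}
\begin{proof}
If $M$ is injective, then both statements hold. Otherwise $M\cong\tau_B\tau_B^{-1}M$, and the two implications are the two formulas of Theorem \ref{AM}(a).
\end{proof}

\section{Partial Tilting Modules over Relation Extensions}\label{sect 4}
The functor $\tau\Omega$ is Iyama's higher translation $\tau_2$, and the next lemma is a form of higher Auslander-Reiten duality, compare \cite{I}. The case $N=DC$ appears in \cite{SS2}.

\begin{lem}\label{rigid}
If $\Ext^1_C(M,N)=0$ then $\Ext^1_C(\tau\Omega M,\tau\Omega N)=0$. In particular, $\tau\Omega$ preserves rigidity, and $\Ext^1_C(\tau\Omega M,DE)=0$ for all $M$.
\end{lem}
\begin{proof}
Since $\pd\Omega M\le1$, there is an isomorphism of functors
\[\Hom_C(-,\tau\Omega M)\cong D\Ext^1_C(\Omega M,-)\cong D\Ext^2_C(M,-).\]
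Let $0\to\Omega N\to P\to N\to0$ be exact with $P$ projective. By hypothesis, the map $\Ext^2_C(M,\Omega N)\to\Ext^2_C(M,P)$ is injective. Dualizing, we find that every morphism $\Omega N\to\tau\Omega M$ factors through $P$. Therefore
\[\Ext^1_C(\tau\Omega M,\tau\Omega N)\cong D\underline{\Hom}_C(\Omega N,\tau\Omega M)=0.\]
For the last statement take $N=DC$, so that $\tau\Omega N\cong DE$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm A}{\rm (a)}]
The module $DE$ is rigid by Lemma \ref{rigid}. By Proposition \ref{basic}, it has projective dimension at most one if and only if $\Hom_C(E,DE)\cong D(E\otimes E)$ vanishes. The statement on $DE\otimes B$ now follows from Theorem \ref{AM}(b).
\end{proof}

Condition \eqref{star} is characterized by the behavior of these modules under induction.

\begin{thm}\label{equivalent}
The following are equivalent.
\begin{itemize}
\item[{\rm (i)}] $C$ satisfies \eqref{star}.
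\item[{\rm (ii)}] For every rigid $C$-module $M$, with $X=\tau\Omega M$, the modules $X$ and $X\otimes B$ are partial tilting and $\tau_B(X\otimes B)\cong\tau_CX$.
\item[{\rm (iii)}] $DE\otimes B$ is partial tilting and $\tau_B(DE\otimes B)\cong\tau_CDE$.
\end{itemize}
\end{thm}
\begin{proof}
Assume (i). Applying the left exact functor $\Hom_C(E,-)$ to an injective presentation of $M$ gives an exact sequence
\begin{equation}\label{copresentation}
0\to X\to DE^m\to DE^{m'}.
\end{equation}
Since $\Hom_C(E,DE)=0$, Proposition \ref{basic} shows that both $X$ and $DE^m/X$ have projective dimension at most one. Thus $X$ is partial tilting, by Lemma \ref{rigid}. The exact sequence
\[\Ext^1_C(DE^m,E)\to\Ext^1_C(X,E)\to\Ext^2_C(DE^m/X,E)\]
has zero outer terms, so $\Ext^1_C(X,E)=0$. Every module $L\otimes E$ is a quotient of a power of $E$, and $\Ext^1_C(X,-)$ is right exact. Together with Lemma \ref{rigid}, this gives
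\begin{equation}\label{vanishing}
\Ext^1_C(X,DE)=0\quad\text{and}\quad\Ext^1_C(X,L\otimes E)=0\ \text{ for all }L\in\modu C.
\end{equation}
By Theorem \ref{AM}(b), $X\otimes B$ is partial tilting. Finally, $\Hom_C(E,\tau_CX)\cong D\Ext^1_C(X,E)=0$, so Theorem \ref{AM}(a) yields $\tau_B(X\otimes B)\cong\tau_CX$. This proves (ii), and (iii) is the case $M=DC$.

Assume (iii). Then $E\otimes E=0$ and $\pd DE\le1$, by Theorem \ref{thm A}(a). As a vector space, $\tau_B(DE\otimes B)$ is the direct sum of $\tau_CDE$ and $\Hom_C(E,\tau_CDE)$. Hence the second summand, which is $D\Ext^1_C(DE,E)$, is zero.
\end{proof}

Condition \eqref{star} is left-right symmetric, because $\Ext^1_C(DE,E)\cong D\Tor_1^C(DE,DE)$. Applying the theorem to the opposite algebra, we see that under \eqref{star} the modules $M\otimes E$ and $\Hom_C(B,M\otimes E)$ are partial cotilting for every rigid $M$.

\begin{prop}\label{quasitilted}
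Every quasi-tilted algebra satisfies \eqref{star}.
\end{prop}
\begin{proof}
By Proposition \ref{basic}, every indecomposable summand of $E$ has projective dimension two, and every indecomposable summand of $DE$ has injective dimension two. Hence $E\in\cX$ and $DE\in\cY$. Since $(\cX,\cY)$ is a split torsion pair, $\Hom_C(\cX,\cY)=0$ and $\Ext^1_C(\cY,\cX)=0$.
\end{proof}

The next theorem finishes the proof of Theorem \ref{thm A}. For Bongartz completions over general split extensions, see \cite{Z2}.

\begin{thm}\label{completion}
Suppose that $C$ satisfies \eqref{star}. Let $M$ be rigid, let $U$ be the Bongartz completion of $X=\tau\Omega M$, and let $C'=\End_CU$.
\begin{itemize}
\item[{\rm (a)}] $U\otimes B$ is the Bongartz completion of $X\otimes B$.
\item[{\rm (b)}] $\End_B(U\otimes B)\cong C'\ltimes\Hom_C(U,U\otimes E)$, and there is an exact sequence of $C'$-$C'$-bimodules
\[0\to\Ext^1_C\bigl(U,\Ext^1_C(DC,U)\bigr)\to\Ext^2_{C'}(DC',C')\to\Hom_C(U,U\otimes E)\to0.\]
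\item[{\rm (c)}] If $C$ is tilted then so is $C'$, and $\End_B(U\otimes B)$ is the quotient of the cluster-tilted algebra of $C'$ by the ideal $\Ext^1_C(U,\Ext^1_C(DC,U))$.
\end{itemize}
\end{thm}
\begin{proof}
Part (a). Take a sequence \eqref{bongartz} for $X$. Since $\Tor_1^C(X,B)\cong D\Ext^1_C(X,DC\oplus DE)=0$, it induces an exact sequence $0\to B\to X'\otimes B\to(X\otimes B)^s\to0$. The vanishing statements \eqref{vanishing} hold for $U$ in place of $X$, so $U\otimes B$ is partial tilting by Theorem \ref{AM}(b). In particular $\Ext^1_B(X\otimes B,X'\otimes B)=0$. The claim follows, since induction preserves indecomposability and non-isomorphism \cite[Proposition 3.7]{SS}.

Part (b). By adjunction, $\End_B(U\otimes B)\cong\Hom_C(U,U)\oplus\Hom_C(U,U\otimes E)$. The first summand is the subalgebra $C'$. The second consists of the endomorphisms with image in $(U\otimes B)E$, and it is an ideal of square zero because $E^2=0$ in $B$.

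Let $\nu$ be the Serre functor of $\cD^b(\modu C)$ and $Z=\nu^{-1}U[2]=\mathbf{R}\Hom_C(DC,U)[2]$. The derived equivalence $\mathbf{R}\Hom_C(U,-)$ maps $U$ to $C'$ and $\nu U$ to $DC'$. Hence, as bimodules,
\[\Ext^2_{C'}(DC',C')\cong\Hom(\nu U,U[2])\cong\Hom(U,Z).\]
As $\pd U\le1$, there is a natural exact sequence
\[0\to\Ext^1_C(U,H^{-1}Z)\to\Hom(U,Z)\to\Hom_C(U,H^0Z)\to0.\]
Here $H^{-1}Z=\Ext^1_C(DC,U)$ and $H^0Z=\Ext^2_C(DC,U)\cong U\otimes E$.

Part (c). Let $C=\End_AT$. The class $\cY$ contains $C$ and $DE$, and is closed under submodules and extensions. By \eqref{copresentation} and \eqref{bongartz} it contains $U$. Thus $U\cong\Hom_A(T,V)$ for a rigid $A$-module $V\in\cT(T)$ with as many indecomposable summands as $T$. Therefore $V$ is tilting and $C'\cong\End_AV$ is tilted. The rest follows from (b).
\end{proof}

\begin{exmp}\label{ex linear}
For $n\ge5$, let $C$ be given by the quiver $1\to2\to\cdots\to n$, where the composition of the first two arrows and that of the last two arrows are zero. Then $C$ has global dimension two, and as right modules
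\[E\cong DE\otimes E\cong S(1)\oplus S(n-2),\qquad DE\cong S(3)\oplus S(n).\]
For $n=5$ we have $E\otimes E\ne0$, as noted in \cite{SS}, so $DE$ is not partial tilting. For $n=6$ the module $DE$ is partial tilting, but $DE\otimes B$ is not, because $\Ext^1_C(S(3),S(4))\ne0$. For $n\ge7$ condition \eqref{star} holds. Yet $C$ is not quasi-tilted, since the uniserial module with top $S(3)$ and socle $S(n-2)$ has projective and injective dimension two.

If we take $n=5$ and keep only the first relation, then $C$ is tilted and $DE=S(3)$. Its Bongartz completion $U$ is obtained from $C$ by replacing the projective $P(4)$ with $S(3)$. Since $\Ext^1_C(DC,P(5))\cong S(4)$, the ideal in Theorem \ref{completion}(c) is nonzero in this case.
\end{exmp}

\section{Induced Modules in the Cluster Category}\label{sect 5}
Let $T$ be a tilting $A$-module, $C=\End_AT$ and $B=\End_\cC T$. The next lemma comes from running the argument of \cite[Theorem 5.1]{SS} for an arbitrary morphism in $\add T$.

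\begin{lem}\label{cone}
Let $g\colon T^1\to T^0$ be a morphism of $A$-modules with $T^0,T^1\in\add T$, and let $N=\coker\Hom_A(T,g)$. Then
\[N\otimes_CB\cong\Phi\bigl(\coker g\oplus(\ker g)[1]\bigr).\]
Every $C$-module $N$ is obtained from some such $g$.
\end{lem}
\begin{proof}
For $T'\in\add T$, composition defines an isomorphism $\Hom_A(T,T')\otimes_CB\to\Phi T'$, which is natural for morphisms of $A$-modules. Since induction is right exact, $N\otimes_CB\cong\coker\Phi g$. As $A$ is hereditary, there is a triangle
\[T^1\xrightarrow{\ g\ }T^0\longrightarrow\coker g\oplus(\ker g)[1]\longrightarrow T^1[1]\]
in $\cD$, and thus in $\cC$. We apply $\Phi$ and use $\Phi(T^1[1])=0$ to obtain the formula. The last statement holds because $\Hom_A(T,-)$ is an equivalence from $\add T$ to the projective $C$-modules.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm B}]
Part (a). Suppose that $M=\Phi X$ is induced. By Lemma \ref{cone} and Theorem \ref{BMR}, the object $X$ is a summand in $\cC$ of $\coker g\oplus(\ker g)[1]$ for some $g$. The summands of $\coker g$ lie in $\cT(T)$. Let $K$ be an indecomposable summand of $\ker g$. It is a submodule of $T^1$ and $A$ is hereditary, so $\Ext^1_A(K,T)=0$. If $K$ is projective then $K[1]\in\add A[1]$. If not, then $K[1]$ is isomorphic in $\cC$ to the module $\tau K$, and $\Hom_A(T,\tau K)\cong D\Ext^1_A(K,T)=0$, so $\tau K\in\cF(T)$.

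Conversely, if $X\in\cT(T)$, then Lemma \ref{resolutions}(a) gives an injective $g$ with cokernel $X$. If $X\in\cF(T)$, then $X$ is not injective, and $X\cong K[1]$ in $\cC$ for the module $K=\tau^{-1}X$, which satisfies $\Ext^1_A(K,T)=0$. If $X\in\add A[1]$, then $X=K[1]$ with $K$ projective. In the last two cases Lemma \ref{resolutions}(b) gives a surjective $g$ with kernel $K$. In all cases $\Phi X$ is induced, by Lemma \ref{cone}.

Part (b). If $\tau^{-1}X$ is a summand of $\tau T$, then it lies in $\cF(T)\cup\add A[1]$, and $M$ is injective and hence coinduced. Otherwise, apply Lemma \ref{coinduced} and part (a).
\end{proof}

Thus the indecomposable $B$-modules that are not induced from $C$ correspond to the indecomposable $A$-modules that are neither torsion nor torsion-free. These $A$-modules were studied by Ringel \cite{R3}.

\section{Modules Induced or Coinduced from Some Tilted Algebra}\label{sect 6}
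We use the terminology of \cite{SS}, and allow every possible identification of $B$ with a relation extension.

\begin{defn}
A module $M$ over a cluster-tilted algebra $B$ is \emph{induced (coinduced) from some tilted algebra} if there are a tilted algebra $C$ and an isomorphism $B\cong C\ltimes E$ under which $M$ is induced (coinduced) from $C$.
\end{defn}

For the rest of the paper we fix a presentation $B=\End_\cC T$ with $\cC=\cC_A$.

\subsection{Transjective modules}
It is shown in \cite[Theorem 6.4]{SS} that these modules are induced or coinduced. The same choice of sections shows that they are both.

\begin{prop}\label{transjective}
Every indecomposable transjective $B$-module $M$ is induced from some tilted algebra, and is also coinduced from some tilted algebra.
\end{prop}
\begin{proof}
Write $M=\Phi X$ with $X\in\cD$ indecomposable and transjective. Call a section $\Sigma$ \emph{admissible} if none of its objects becomes a summand of $\tau T$ in $\cC$. Given such a section, choose $A'$ as in section \ref{sect transjective}. Then $\Sigma$ consists of injective $A'$-modules, and $\tau^{-1}\Sigma$ consists of the indecomposable summands of $A'[1]$. By admissibility, $T$ is a tilting $A'$-module. By Theorem \ref{thm B}, the module $M$ is induced from $\End_{A'}T$ if $X$ or $\tau X$ lies in $\Sigma$.

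If $\Sigma(X\to)$ is admissible, then $M$ is therefore induced. Otherwise $\Sigma(X\to)$ contains a summand $Y$ of $\tau T$, and then $\tau X\in\Sigma(\to\tau Y)$. This last section is admissible, for a summand $Y'$ of $\tau T$ in it would satisfy $\Ext^1_\cC(Y',Y)\cong\Hom_\cC(Y',\tau Y)\ne0$. So $M$ is induced in this case too. Since $\tau_B^{-1}M$ is zero or indecomposable transjective, Lemma \ref{coinduced} gives the second statement.
\end{proof}

\subsection{Non-transjective modules}
Now let $A$ be representation-infinite. We denote by $R$ the direct sum of the regular indecomposable summands of $T$. Thus $B$ is cluster-concealed if and only if $R=0$. For regular $A$-modules $X,Y$ we have
\[\Hom_\cC(X,Y)=\Hom_A(X,Y)\oplus\Hom_\cD(X,FY).\]

\begin{lem}\label{factor}
Let $X,Y$ be regular $A$-modules. A morphism $X\to Y$ in $\cC$ factors through a transjective object if and only if its component in $\Hom_A(X,Y)$ is zero.
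\end{lem}
\begin{proof}
Let $0\to\tau^{-1}Y\to I^0\to I^1\to0$ be an injective resolution. Every element of $\Hom_\cD(X,FY)=\Ext^1_A(X,\tau^{-1}Y)$ is a composition $X\to I^1\to\tau^{-1}Y[1]$, and $I^1$ is transjective.

Conversely, suppose that a morphism factors through a transjective object. Its component in $\Hom_A(X,Y)$ is then a sum of compositions $X\to L[i]\to Y$ in $\cD$, with $L$ an indecomposable preprojective or preinjective module. If both factors were nonzero, then $i$ would lie in $\{0,1\}\cap\{-1,0\}$, so $i=0$. But there are no nonzero maps from regular to preprojective modules, or from preinjective to regular modules.
\end{proof}

\begin{lem}\label{generated}
Let $X$ be a regular $A$-module.
\begin{itemize}
\item[{\rm (a)}] $\Phi X$ is a quotient of a transjective $B$-module if and only if $\Hom_A(R,X)=0$.
\item[{\rm (b)}] $\Phi\tau X$ is a submodule of a transjective $B$-module if and only if $\Ext^1_A(R,X)=0$.
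\end{itemize}
\end{lem}
\begin{proof}
Part (a). As $\Phi$ is full, $\Phi X$ is a quotient of a transjective module if and only if there is $h\colon Z\to X$ with $Z$ transjective such that every morphism $T\to X$ factors through $h$. The space $\Hom_\cC(T,X)$ is finite dimensional, so such an $h$ exists if and only if each morphism $T\to X$ factors through some transjective object. This is automatic on the transjective summands of $T$. On $R$ it means that $\Hom_A(R,X)=0$, by Lemma \ref{factor}.

Part (b). By Serre duality, $D\Phi\cong\Hom_\cC(-,\tau^2T)$. Hence, for $h\colon\tau X\to Z$, the map $\Phi h$ is injective if and only if every morphism $\tau X\to\tau^2T$ factors through $h$. As in (a), such an $h$ with $Z$ transjective exists if and only if $\Hom_A(\tau X,\tau^2R)=0$. This space is isomorphic to $\Hom_A(X,\tau R)\cong D\Ext^1_A(R,X)$.
\end{proof}

Choose $m$ so large that the transjective summands of $\tau^{-m}T$ are preprojective modules and those of $\tau^mT$ are preinjective modules. Then $\tau^{-m}T$ and $\tau^mT$ are tilting $A$-modules. Since $\tau$ is an autoequivalence of $\cC$, it identifies $B$ with the relation extension of each of the tilted algebras
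\[C_1=\End_A(\tau^{-m}T)\qquad\text{and}\qquad C_2=\End_A(\tau^mT).\]
In the tame case these two algebras were used in \cite[Section 4]{AScSe} to construct the tubes of $B$.

\begin{thm}\label{criterion}
Let $X$ be an indecomposable regular $A$-module such that $M=\Phi X$ is nonzero. The following are equivalent.
\begin{itemize}
\item[{\rm (i)}] $M$ is induced from some tilted algebra.
\item[{\rm (ii)}] $M$ is a quotient, or $\tau_BM$ is a submodule, of a transjective module.
\item[{\rm (iii)}] $\Hom_A(R,X)=0$ or $\Ext^1_A(R,X)=0$.
\item[{\rm (iv)}] $M$ is induced from $C_1$ or from $C_2$.
\end{itemize}
Moreover, $M$ is coinduced from some tilted algebra if and only if {\rm (iii)} holds for $\tau^{-1}X$.
\end{thm}
\begin{proof}
Conditions (ii) and (iii) are equivalent by Lemma \ref{generated} and Theorem \ref{BMR}. It is clear that (iv) implies (i).

Assume (i), say $M$ is induced from $C'=\End_{A'}T'$. Theorem \ref{ABS} provides a second presentation $B\cong\End_{\cC_{A'}}T'$. By section \ref{sect transjective}, the transjective $B$-modules are the same for both presentations. Thus $M$ corresponds to a regular $A'$-module $X'$. By Theorem \ref{thm B}, we have $\Hom_{A'}(T',X')=0$ or $\Ext^1_{A'}(T',X')=0$. So (iii) holds for the second presentation. Then so does (ii), which is independent of the presentation.

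Assume (iii). Since $\Ext^1_A(P,-)$ and $\Hom_A(I,-)$ vanish on regular modules for $P$ preprojective and $I$ preinjective, we have
\[\Ext^1_A(\tau^{-m}T,\tau^{-m}X)\cong\Ext^1_A(R,X),\qquad\Hom_A(\tau^mT,\tau^mX)\cong\Hom_A(R,X).\]
By Theorem \ref{thm B}, the module $M$ is induced from $C_1$ if the first space is zero, and from $C_2$ if the second is. This proves (iv).

If $M$ is not injective, the last statement follows from Lemma \ref{coinduced}. If $M$ is injective, then it is coinduced, and $\tau^{-1}X\in\add\tau R$ satisfies $\Hom_A(R,\tau^{-1}X)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm C}]
Part (a) is Proposition \ref{transjective} if $M$ is transjective, and Theorem \ref{criterion} otherwise. In part (b), both conditions hold if $M$ is injective. If $M$ is not injective, apply part (a) to $\tau_B^{-1}M$ and use Lemma \ref{coinduced}.
\end{proof}

From now on, ``induced'' and ``coinduced'' mean from some tilted algebra.

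\subsection{Tame algebras}
Let $A$ be tame and fix a tube of rank $r$. Let $W\subset\ZZ$ be the set of all $i$ such that $c\le i\le d$ for some summand $[c,d]$ of $R$ in this tube. Then $W+r=W$. Let $w$ be the number of residue classes modulo $r$ in $W$, and $p$ the number of classes $i$ with $i,i+1\in W$.

\begin{thm}\label{tame}
Let $M=\Phi[a,b]$ be nonzero.
\begin{itemize}
\item[{\rm (a)}] If $M$ is not induced then $a,b+1\in W$. If $M$ is not coinduced then $a+1,b+2\in W$.
\item[{\rm (b)}] If $[a,b]$ has quasi-length at least $r-1$, then both converses hold.
\item[{\rm (c)}] Let $\ell\ge r$. Among the $r^2$ modules $\Phi[a,b]$ with $\ell\le b-a+1<\ell+r$, exactly $w^2$ are not induced, exactly $w^2$ are not coinduced, and exactly $p^2$ are neither induced nor coinduced.
\end{itemize}
\end{thm}
\begin{proof}
By \eqref{tubehom}, we have $\Hom_A(R,[a,b])\ne0$ if and only if $R$ has a summand $[c,d]$ with $c\le a\le d\le b$. Likewise, $\Ext^1_A(R,[a,b])\cong D\Hom_A([a+1,b+1],R)$ is nonzero if and only if $R$ has a summand $[c,d]$ with $a+1\le c\le b+1\le d$. These conditions imply $a\in W$ and $b+1\in W$, respectively.

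Suppose that $b-a\ge r-2$. Every summand $[c,d]$ of $R$ is rigid, so $d-c\le r-2$. Hence $c\le a\le d$ forces $d\le b$, and $c\le b+1\le d$ forces $a+1\le c$. Parts (a) and (b) now follow from Theorem \ref{criterion}, as $\tau^{-1}[a,b]=[a+1,b+1]$. In (c), none of the modules $[a,b]$ is rigid, so none is a summand of $\tau T$, and each pair of residues $(a,b)$ modulo $r$ occurs exactly once. Thus (c) follows from (a) and (b).
\end{proof}

The vanishing of $p$ can be read off from the quiver of $B$.

\begin{lem}\label{arrows}
For $A$ tame, the following are equivalent.
\begin{itemize}
\item[{\rm (i)}] $p=0$ in every tube.
\item[{\rm (ii)}] All indecomposable summands of $R$ are quasi-simple.
\item[{\rm (iii)}] No arrow of the quiver of $B$ joins two non-transjective vertices.
\end{itemize}
\end{lem}
\begin{proof}
Conditions (i) and (ii) are equivalent because $R$ is rigid and $\Ext^1_A(S_{i+1},S_i)\ne0$. For the rest, we replace $T$ by $\tau^{-m}T$ and assume that $T=P\oplus R$ with $P$ preprojective. Let $C=\End_AT$.

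Assume (ii), and let $R_x$ be the summand of $R$ at a non-transjective vertex $x$. Then $\Hom_A(R_x,T)=\End_AR_x=k$, so the injective $C$-module $D\Hom_A(R_x,T)$ is the simple module $S(x)$. If $x$ and $y$ are both non-transjective, then $S(x)$ and $S(y)$ are injective, and Theorem \ref{ABS} shows that there is no arrow $x\to y$. This proves (iii).

Assume (iii). Every path of positive length between non-transjective vertices then passes through a transjective vertex. Hence every non-isomorphism in $\cC$ between indecomposable summands of $R$ factors through a transjective object. By Lemma \ref{factor}, there are no nonzero $A$-linear maps between distinct indecomposable summands of $R$.

Suppose that $L=[c,d]$ is a summand of $R$ with $c<d$, and consider the exact sequence $0\to N\to L\to S_d\to0$, where $N=[c,d-1]$. Of two indecomposable modules with quasi-top $S_d$, one is a quotient of the other. So $L$ is the only indecomposable summand of $R$ with a nonzero map to $S_d$, and this map is unique up to a scalar. It follows that $\Hom_A(R,L)\to\Hom_A(R,S_d)$ is surjective, whence $\Ext^1_A(R,N)=0$. Also $\Ext^1_A(P,N)=0$, so $N\in\cT(T)$. On the other hand, $\Ext^1_A(N,T)=0$ because $N\subset L$. The sequence of Lemma \ref{resolutions}(a) for $N$ therefore splits, and $N$ is a summand of $R$. The inclusion $N\to L$ now gives a contradiction. This proves (ii).
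\end{proof}

\subsection{Wild algebras}
Ringel \cite{R3} showed that, if a tilting module over a wild hereditary algebra has a regular summand, then every regular component contains infinitely many modules that are neither torsion nor torsion-free. Theorem \ref{criterion} lets us apply the same idea to all tilted algebras at once.

\begin{thm}\label{wild}
Let $A$ be wild and $R\ne0$. For every regular component there is an integer $n>0$ with the following properties.
\begin{itemize}
\item[{\rm (a)}] If $a<-n$ and $b\ge n$, then $\Phi[a,b]$ is nonzero and is neither induced nor coinduced.
\item[{\rm (b)}] If $a\ge n$ or $b<-n$, then $\Phi[a,b]$ is both induced and coinduced.
\end{itemize}
In particular, every non-transjective component of $\modu B$ contains infinitely many modules that are neither induced nor coinduced, but every $\tau$-orbit contains only finitely many.
\end{thm}
\begin{proof}
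We have $\Hom_A(R,S_i)\cong\Hom_A(\tau^iR,S)$ and $\Ext^1_A(R,S_i)\cong D\Hom_A(S,\tau^{i+1}R)$, and $\tau$ is an autoequivalence of the category of regular modules. By Theorem \ref{BK}, there is $n>0$ such that
\[\begin{array}{lll}
\Hom_A(R,S_i)\ne0,&\Ext^1_A(R,S_i)=0&\quad\text{for }i\le-n,\\[2pt]
\Hom_A(R,S_i)=0,&\Ext^1_A(R,S_i)\ne0&\quad\text{for }i\ge n.
\end{array}\]
If $a\le-n$ and $b\ge n$, then the submodule $S_a$ shows that $\Hom_A(R,[a,b])\ne0$, and the quotient $S_b$ shows that $\Ext^1_A(R,[a,b])\ne0$. The first of these also implies that $[a,b]$ is not a summand of $\tau T$. Since $[a,b]$ is filtered by $S_a,\dots,S_b$, we have $\Hom_A(R,[a,b])=0$ if $a\ge n$, and $\Ext^1_A(R,[a,b])=0$ if $b\le-n$. We apply these facts to $[a,b]$ and to $\tau^{-1}[a,b]=[a+1,b+1]$, and conclude by Theorem \ref{criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm D}]
If $B$ is cluster-concealed, then every indecomposable module is both induced and coinduced, by Proposition \ref{transjective} and Theorem \ref{criterion} with $R=0$. Suppose that $B$ is not cluster-concealed. If $B$ is wild, Theorem \ref{wild} gives infinitely many exceptions to each statement.

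If $B$ is tame, then $w>0$ in some tube, and Theorem \ref{tame}(c) gives infinitely many modules that are not induced and infinitely many that are not coinduced. If some arrow joins two non-transjective vertices, then $p>0$ in some tube, by Lemma \ref{arrows}, and infinitely many modules are neither induced nor coinduced. If there is no such arrow, then $p=0$ in every tube, and every indecomposable module is induced or coinduced, by Theorem \ref{tame}(a) and Proposition \ref{transjective}.
\end{proof}

\begin{exmp}\label{ex tube}
Let $A$ be of type $\widetilde{\mathbb{A}}_{(4,1)}$. It has one tube of rank four, and all other tubes have rank one.

Suppose first that $[1,3]$ is a summand of $T$. Then $w=3$ and $p=2$, so there are four modules that are neither induced nor coinduced for every four consecutive large quasi-lengths. They are the images of the meshes
\[[1,4j],\quad[2,4j],\quad[1,4j+1],\quad[2,4j+1],\qquad j\ge1.\]
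This accounts for the meshes observed in the last example of \cite{SS}.

Now let $T$ be the Bongartz completion of $S_0\oplus S_2$. The only other indecomposable regular modules $L$ for which $S_0\oplus S_2\oplus L$ is rigid are $[0,2]$ and $[2,4]$. There are nonsplit extensions between these two in both directions, so neither is a summand of the Bongartz completion. Thus $R=S_0\oplus S_2$, and every indecomposable $B$-module is induced or coinduced. However, $\Hom_\cC(S_0,S_2)\cong\Ext^1_A(S_0,S_3)\ne0$. So there is a nonzero morphism between the two non-transjective indecomposable projective $B$-modules, and \cite[Theorem 1.3]{SS} does not apply.
\end{exmp}

\end{document}
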